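\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
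\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The independence threshold for convergence to the\\ Critical Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We study the two-dimensional directed polymer of length $N$ in the critical window, in an environment of signs that are only assumed to be $k$-wise independent. We prove that the partition functions converge to the Critical Stochastic Heat Flow (SHF) whenever $k/\log N\to\infty$, and that convergence can fail when $k$ is a small multiple of $\log N$. No independence in time, stationarity or mixing is assumed. As an application, we obtain the SHF from an explicit deterministic environment built from the Legendre symbol. The proof first removes the high-order part of the chaos expansion by a multi-scale resolvent identity. It then identifies the law of the remaining part by approximating its resolvent with polynomials whose degree is of order $\log N$.
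\end{abstract}

\tableofcontents

\section{Introduction}

A directed polymer is a random walk whose law is reweighted by the energy it collects from a space-time environment \cite{HH85,Com17}. Its partition function is a lattice version of the stochastic heat equation with multiplicative white noise. In one spatial dimension, the partition function converges to the solution of this equation when the disorder is weakened at the appropriate rate \cite{AKQ14}. In two dimensions the equation has no classical solution, and the polymer of length $N$ undergoes a transition when the disorder strength is of order $(\log N)^{-1/2}$ \cite{CSZ17}. Caravenna, Sun and Zygouras \cite{CSZ23} proved that, in a window around this transition, the partition functions converge to a family of random measures, the \emph{Critical Stochastic Heat Flow}.

A basic problem is to determine the domain of attraction of the SHF. The theorem of \cite{CSZ23} covers i.i.d.\ environments. Tsai \cite{Tsa24} characterized the SHF as the continuous flow with independent increments whose first four moments are those of the delta-Bose gas, and deduced the convergence of the mollified equation. This characterization has since been applied to spatially correlated environments and to a broad class of linear stochastic flows \cite{Sur26,DHP26}. In all of these results, disjoint time intervals carry independent randomness.

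In this paper we ask how much independence is really needed, and whether an explicit deterministic environment can produce the SHF. We measure independence in the usual way: an environment is \emph{$k$-wise independent} if any $k$ of its variables are independent. For $k$ close to $\log N$ this is a weak requirement. It can be met on polynomially many sites with about $(\log N)^2$ random bits in total.

There are three obstacles. First, the partition function is a polynomial of degree about $N$ in the environment, so $k$-wise independence does not prescribe even its mean. Second, the moments of the SHF grow doubly exponentially \cite{GN25}, which rules out the classical method of moments. Third, the SHF is a black noise and is asymptotically independent of the linear statistics of the environment \cite{GT25,CD25}. Unlike in one dimension, it cannot be recovered from a central limit theorem for the noise.

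We show that the threshold is $\log N$. Every environment with $k\gg\log N$ produces the SHF, while some environments with $k=c\log N$ do not.

Let us mention some related work on limited independence. Its effect on percolation and on other Boolean functions is studied in \cite{BGP12}. It is known to preserve, approximately, the laws of linear forms \cite{DGJSV10} and of polynomials of fixed degree \cite{Kan11}. For a polynomial of degree $d$ in Gaussian variables, the recent preprint \cite{PTF26} obtains error $\varepsilon$ from $\widetilde O(d^2/\varepsilon^2)$ matching moments. The variance of the critical partition function is carried by degrees of order $\log N$. Even for a truncated partition function in a Gaussian environment, that bound would therefore require about $(\log N)^2$ moments.

\subsection{The model and main results}

Let $(S_n)$ be the simple random walk on $\Z^2$, with expectation $\bbE$ and transition probabilities $q_n(x)$. An \emph{environment} is a random function $\omega:\mathbb N\times\Z^2\to\{-1,1\}$. For a finite set $A$ of sites, put $\omega_A=\prod_{z\in A}\omega(z)$. We call an environment, or its law $\nu$, \emph{$k$-wise independent} if any $k$ of its values are independent uniform signs. Equivalently,
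\[
\E_\nu[\omega_A]=0\qquad\text{whenever }1\le |A|\le k .
\]
At inverse temperature $\beta$, set $\sigma=\tanh\beta$, so that $e^{\beta\omega}/\cosh\beta=1+\sigma\omega$. The point-to-point partition function is
\[
Z_{n,n'}(x,y)=\bbE\Big[\prod_{n<i<n'}\big(1+\sigma\omega(i,S_i)\big)\one_{\{S_{n'}=y\}}\ \Big|\ S_n=x\Big].
\]
Throughout, $\sigma=\sigma_N$ lies in the critical window: for a fixed $\vartheta\in\R$,
\begin{equation}\label{eq:window}
\sigma^2=\frac1{R_N}\Big(1+\frac{\vartheta+o(1)}{\log N}\Big),\qquad R_N=\sum_{n=1}^N q_{2n}(0).
\end{equation}
Write $[s]=2\lfloor s/2\rfloor$ for $s\in\R$. For $x\in\R^2$, let $[x]$ be the nearest point of $\Z^2_{\rm even}=\{y\in\Z^2:y_1+y_2\text{ is even}\}$. The rescaled partition functions are the random measures
\[
\cZ_{N;s,t}(\dd x,\dd y)=\frac N4\,Z_{[Ns],[Nt]}\big([\sqrt Nx],[\sqrt Ny]\big)\,\dd x\,\dd y,\qquad 0\le s\le t .
\]
Measures on $\R^2\times\R^2$ carry the vague topology. We use the following case of \cite[Theorem 1.1]{CSZ23}.

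\begin{theorem}[Caravenna--Sun--Zygouras]\label{thm:csz}
If $\omega$ consists of i.i.d.\ uniform signs, then $(\cZ_{N;s,t})_{s\le t}$ converges in finite-dimensional distributions to a limit $\mathscr Z^\vartheta$, the SHF with parameter $\vartheta$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:window}.
\begin{enumerate}[\rm(i)]
\item For each $N$, let the environment have an arbitrary $k_N$-wise independent law. If $k_N/\log N\to\infty$, then $(\cZ_{N;s,t})_{s\le t}$ converges in finite-dimensional distributions to $\mathscr Z^\vartheta$.
\item There are $\lfloor\frac1{2000}\log N\rfloor$-wise independent environments for which no subsequence of $\cZ_{N;0,1}$ converges in law to $\mathscr Z^\vartheta_{0,1}$.
\end{enumerate}
\end{theorem}

Part (i) has an arithmetic consequence. For an odd prime $\fp$, let $\chi_\fp(a)=1$ if $a$ is a square modulo $\fp$, and $\chi_\fp(a)=-1$ otherwise.

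\begin{corollary}\label{cor:legendre}
Let $\fp=\fp_N$ be primes with $\log\fp_N/(\log N)^2\to\infty$, and let
\[
\omega(n,x)=\chi_\fp\big(a+n+N^2x_1+N^4x_2\big),
\]
where $a$ is uniform modulo $\fp$. Then $(\cZ_{N;s,t})_{s\le t}$ converges in finite-dimensional distributions to $\mathscr Z^\vartheta$.
\end{corollary}

The variable $a$ only moves the origin of time. Thus, for each $N$, there is one deterministic periodic environment, and the statistics of its partition functions over a period approach those of the SHF.

The proof of Theorem~\ref{thm:main}(i) has two steps. In the first, we sum the chaos expansion one time scale after another. A resolvent identity bounds the part of degree greater than $k$ by polynomials of degree at most $2k$, whose variances are known. In the second step, we replace an observable by a coarse-grained polynomial $Y$, and construct a polynomial $P$ for which $(Y-\zeta)P-1$ is small in $L^2$, where $\zeta\in\C\setminus\R$. Both degrees are of order $\log N$. This smallness is a statement about moments, and it determines the Stieltjes transform of $Y$, as in M.~Riesz's criterion for the moment problem \cite{Akh65}. The construction of $P$ rests on a commutator expansion, controlled by a bound on the joint influences of short time intervals.

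\begin{remark}
The theorem determines the order of the threshold. It does not decide whether $k_N=K\log N$ suffices for some large constant $K$.
\end{remark}

\begin{notation}
The symbols $\E$ and $\norm{\cdot}_p$ refer to i.i.d.\ uniform signs, unless applied to deterministic functions. A function of finitely many signs is a linear combination of the $\omega_A$. Its \emph{degree} is the largest $|A|$ that occurs, and $f^{\le k}$ is the part of $f$ with $|A|\le k$. If $\nu$ is $k$-wise independent and $f$ has degree at most $k$, then $\E_\nu f=\E f$. Constants $C,c>0$ may change from line to line. They may depend on $\vartheta$, on the test functions and times, on $\zeta$ and on the order of a moment, but not on $N$, on $k$, or on the scale parameters $j$ and $m$ below. We always take $N$ large.
\end{notation}

Section~\ref{sec:moments} collects the moment estimates. Sections~\ref{sec:truncation} and~\ref{sec:resolvent} carry out the two steps described above. Section~\ref{sec:convergence} proves Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:legendre}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(ii).

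\section{The chaos expansion and its moments}\label{sec:moments}

In this section the environment is i.i.d. We first recall the chaos expansion and its second moment, and then prove the influence bound.

Fix $0\le s<t$, nonnegative $\varphi,\psi\in C_c^\infty(\R^2)$, and an integer $T\ge t+1$. Put $n_-=[Ns]$ and $n_+=[Nt]$. By an \emph{observable} we mean a variable
\[
X=\int\varphi(x)\psi(y)\,\cZ_{N;s,t}(\dd x,\dd y)=\frac1N\sum_{x,y\in\Z^2_{\rm even}}\varphi_N(x)Z_{n_-,n_+}(x,y)\psi_N(y),
\]
where $\varphi_N(x)$ is the average of $\varphi$ over $\{v:[\sqrt Nv]=x\}$, and likewise for $\psi_N$. Call a site $(n,x)$ \emph{even} if $n+x_1+x_2$ is even. Only even sites enter $X$.

We use the following standard estimates \cite{LL10}. For even $(n,x)$ with $n\ge1$,
\begin{equation}\label{eq:llt}
q_n(x)=\frac2{\pi n}e^{-|x|^2/n}+O(n^{-2}),\qquad q_n(x)\le\frac C{n+|x|^2},
\end{equation}
and for fixed $a>0$ and $n\le TN$,
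\begin{equation}\label{eq:exp}
\bbE\, e^{a|S_n|/\sqrt N}\le1+C_a\sqrt{n/N}.
\end{equation}

A \emph{chain} is a nonempty set $A=\{z_1,\dots,z_l\}$ of sites with strictly increasing times in $[1,TN]$. Its \emph{steps} are the pairs $(z_i,z_{i+1})$, and its \emph{duration} is the time between $z_1$ and $z_l$. Write $q((n,x))=q_n(x)$ and $q(A)=\prod_{i<l}q(z_{i+1}-z_i)$. Expanding the product in the partition function gives
\begin{equation}\label{eq:chaos}
X=\E X+\sum_Ac(A)\,\omega_A,\qquad c(A)=\frac1N\,\Phi(z_1)\,\sigma^{|A|}q(A)\,\Psi(z_l)\ge0,
\end{equation}
where the sum is over chains of even sites, and
\[
\Phi(n,x)=\one_{\{n>n_-\}}\bbE\,\varphi_N(x+S_{n-n_-}),\qquad \Psi(n,x)=\one_{\{n<n_+\}}\bbE\,\psi_N(x+S_{n_+-n}).
\]
By \eqref{eq:exp},
\begin{equation}\label{eq:Phi}
0\le\Phi(n,x),\Psi(n,x)\le Ce^{-(T+1)|x|/\sqrt N}.
\end{equation}

Call $\sigma^{2|A|}q(A)^2$ the \emph{weight} of $A$. Let $u(n)=\sum_xq_n(x)^2=q_{2n}(0)$ and $R(\lambda)=\sum_{n\ge1}e^{-\lambda n/N}u(n)$. By \eqref{eq:window} and \eqref{eq:llt},
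\begin{equation}\label{eq:diag}
\sigma^{-2}-R_n=\frac1\pi\log\frac Nn+O(1),\qquad \sigma^{-2}-R(\lambda)=\frac1\pi\log\lambda+O(1)\quad(1\le\lambda\le N).
\end{equation}
Fix a large $\lambda_0$ such that $\sigma^{-2}-R(\lambda_0)\ge1$. For $\lambda_0\le\lambda\le N$, summing over the chains with a given first site gives
\begin{equation}\label{eq:renewal}
\sum_A\sigma^{2|A|}q(A)^2e^{-\lambda\,{\rm duration}(A)/N}\le\sum_{l\ge1}\sigma^{2l}R(\lambda)^{l-1}=\frac1{\sigma^{-2}-R(\lambda)}\le\frac C{\log\lambda}.
\end{equation}
Three consequences will be used. The chains with a given first site have total weight at most $C$. Those of duration at most $N/\lambda$ have weight at most $C/\log\lambda$. Those with more than $K\log N$ sites have weight at most $Ce^{-K}$, because $\sigma^2R(\lambda_0)\le1-\sigma^2\le 1-1/\log N$.

Since every product of signs has mean $0$ or $1$, we also have, for even $r$,
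\begin{equation}\label{eq:mono}
0\le a_A\le b_A\text{ for all }A\quad\Longrightarrow\quad\Big\Vert\sum a_A\omega_A\Big\Vert_r\le\Big\Vert\sum b_A\omega_A\Big\Vert_r .
\end{equation}

We now divide time into $m$ pieces. Put
\[
\ell=\log m,\qquad L=\lfloor TN/m\rfloor .
\]
For $1\le i\le m$, the $i$-th \emph{slab} consists of the sites with times in $((i-1)L,iL]$. Statements involving $m$ are made for $m$ large and then $N$ large depending on $m$. Let $\mathsf E_i$ denote averaging over the signs in slab $i$, and put $\Delta_i=1-\mathsf E_i$ and $\Delta_I=\prod_{i\in I}\Delta_i$. Thus $\Delta_I$ retains the terms $\omega_A$ for which $A$ meets every slab in $I$.

\begin{lemma}\label{lem:moments}
Let $r$ be an even integer.
\begin{enumerate}[\rm(a)]
\item Let $Z_H(x)=\bbE\prod_{n=1}^H(1+\sigma\omega(n,x+S_n))$. For $1\le H\le TN$,
\[
\E\prod_{i=1}^rZ_H(x_i)\le1+C\sum_{i<j}\Big(\frac H{1+|x_i-x_j|^2}\Big)^{1/2}.
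\]
In particular, $\norm X_r\le C$ for every observable $X$.
\item If $r\ge200$, then every observable satisfies
\[
\sum_{\emptyset\ne I\subset\{1,\dots,m\}}\ell^{\,0.46\,r|I|}\,\norm{\Delta_IX}_r^r\le Cm^{-1/4}.
\]
\end{enumerate}
\end{lemma}

The bound $\norm X_r\le C$ is known \cite{CSZ23}, and part (b) is the additional input that we need. The proof groups repeated collisions of one pair, as in the resolvent expansion of the delta-Bose gas \cite{DR04,GQT21}. Related estimates in the time variable appear in \cite{CSZ19,CZ23}.

\begin{proof}
Represent the $r$-th moment by $r$ independent walks. Expanding the products amounts to marking a set of times on each walk, with a factor $\sigma$ per mark. The mean of the resulting product of signs is $1$ if, at every time, the marked walks can be split into pairs that share a position. Otherwise it is $0$.

We obtain an upper bound by summing over all such pairings. The sum is then over finite sequences of times, each carrying a nonempty collection $M$ of disjoint pairs from $\{1,\dots,r\}$. Such a time contributes $\sigma^{2|M|}$ times the indicator that each pair of $M$ meets.

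Group a maximal run of consecutive entries carrying the same single pair into a \emph{segment}. An entry with $|M|\ge2$ is a segment by itself, of duration zero. The \emph{size} of a segment is $|M|$. The \emph{gap} before a segment is the time since the end of the previous segment, or since the start. Going forward in time, we can select a pair from each segment so that consecutive selected pairs differ.

For $\alpha=\{i,j\}$, write $x_\alpha=x_i-x_j$. For $a\in\{\frac14,\frac12\}$, define
\[
h^a_\alpha(x)=\Big(\frac H{1+|x_\alpha|^2}\Big)^a,\qquad x\in(\Z^2)^r .
\]
The second bound in \eqref{eq:llt} gives
\begin{equation}\label{eq:two}
\sup_y\bbE\,(1+|S_n-y|^2)^{-a}\le Cn^{-a},\qquad\sum_{n\ge1}n^{-a}q_{2n}(y)\le C(1+|y|^2)^{-a}.
\end{equation}
Start the walks at $x$, and consider a gap $n\le H$ followed by a segment with selected pair $\alpha$. At the end of the segment, evaluate either the function $1$ or a function $h^a_{\alpha'}$ with $\alpha'\ne\alpha$. We claim that the contribution is at most
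\begin{equation}\label{eq:onestep}
C\,\mathsf w\,q_{2n}(x_\alpha)\,(H/n)^a .
\end{equation}
Here $\mathsf w=\sigma^{2l}u(n_1)\cdots u(n_{l-1})$ for a segment of size one with internal time differences $n_1,\dots,n_{l-1}$, and $\mathsf w=\sigma^4$ for a larger segment.

Indeed, for a segment of size one, the prescribed meetings have probability $q_{2n}(x_\alpha)\prod u(n_i)$. A walk in $\alpha'\setminus\alpha$ moves without constraint for at least $n$ steps, so we can condition on the other walks and use the first bound in \eqref{eq:two}. For a larger segment, bound the final function by $H^a$. A second pair must also meet, independently of $\alpha$, and this has probability at most $C/n\le Cn^{-a}$. This proves the claim. By \eqref{eq:two}, the sum of \eqref{eq:onestep} over $n$ is at most $C\mathsf w\,h^a_\alpha(x)$. We may therefore iterate backward from the last segment.

(a) The segments have total duration at most $TN$. At the cost of one factor $e^{\lambda T}$, we may give each of them the factor $e^{-\lambda\,{\rm duration}/N}$. By \eqref{eq:renewal}, summing over one gap and the following segment, including the finitely many choices of $M$, then costs at most $C/\log\lambda+C\sigma^4$. Fix $\lambda$ so that this is less than $\frac14$. Summing over the number of segments, with $a=\frac12$, proves the first assertion. The second follows by taking $H\le TN$, bounding $\psi_N$ by a constant, and using
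\begin{equation}\label{eq:start}
N^{-r}\sum_x\prod_i\varphi_N(x_i)\,h_\alpha^{1/2}(x)\le C .
\end{equation}

(b) Take $H=TN$, $\kappa=\ell^{0.46r}$ and $\tau=\ell^{0.95}$, so that $1+\kappa\le\tau^{r/2-2}$. Call a slab \emph{full} if every walk has a mark in it, and let $f$ be the number of full slabs. The sum in (b) is bounded by the preceding expansion with the extra factor $(1+\kappa)^f\one_{\{f\ge1\}}$.

The segments meeting a full slab have total size at least $r/2$. At most two of them are not contained in the slab, and these have size one. Hence
\[
(1+\kappa)^f\le\prod_{\text{segments of duration }<L}\tau^{\,\rm size}.
\]
By \eqref{eq:renewal}, the segments of size one and duration less than $L$ have total weight at most $C/\ell$. With the extra factors, the cost of one gap and one segment is therefore at most
\[
\tfrac14+C\tau/\ell+C\tau^{r/2}\sigma^4\le\tfrac12 .
\]

It remains to use $f\ge1$. The terms containing a segment of size at least two contribute at most $C\tau^{r/2}\sigma^4$, which tends to zero as $N\to\infty$. In every other term, a full slab meets two consecutive segments, so some gap has length $n<L$. Run the backward iteration with $a=\frac14$ until this gap is reached. There, use
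\[
(H/n)^{1/4}\le m^{-1/4}(H/n)^{1/2}
\]
in \eqref{eq:onestep}, and continue with $a=\frac12$. Among $v$ segments there are at most $v$ choices for this gap. By \eqref{eq:start}, these terms contribute at most $Cm^{-1/4}\sum_vv2^{-v}$.
\end{proof}

\section{Truncation of the chaos expansion}\label{sec:truncation}

Limited independence gives no direct information on the terms of high degree in \eqref{eq:chaos}. The purpose of this section is to show that they are nevertheless negligible.

\begin{proposition}\label{prop:trunc}
Let $X$ be an observable. Suppose that $K=k/\log N\to\infty$, and that the law $\nu=\nu_N$ of the environment is $4k$-wise independent. Then $X-X^{\le k}\to0$ in probability.
\end{proposition}

We first show that the long steps of a chain can be factorized at a cost that depends only on their length relative to $N$. We then run an induction over time scales.

\subsection{Factorization of long steps}

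Let $\Lambda$ be the finite set of even sites with $1\le n\le TN$ and $|x|\le2TN$. It contains every chain with $c(A)\ne0$. Kernels in this section are matrices indexed by $\Lambda$, and $\langle f,g\rangle=\sum_{z\in\Lambda} f(z)g(z)$.

To control distant parts of the environment, we use a time-dependent exponential weight, a device of Hairer and Labb\'e \cite{HL15}. For $z=(n,x)$ and $z'=(n',x')$, put
\[
w(z)=\exp\Big(\big(T-\tfrac nN\big)\tfrac{|x|}{\sqrt N}\Big),\qquad\cG(z,z')=\one_{\{n<n'\}}\,q(z'-z)\,\frac{w(z')}{w(z)} .
\]
For $n<n'$ we have
\begin{equation}\label{eq:w}
\frac{w(z')}{w(z)}\le\exp\Big(T\frac{|x'-x|}{\sqrt N}-\frac{n'-n}N\frac{|x|}{\sqrt N}\Big).
\end{equation}
Call $f:\Lambda\to\C$ \emph{admissible} if $\sup|f|\le1$ and $\sum|f|^2\le N^2$. By \eqref{eq:Phi}, the functions $\Phi w$ and $\Psi/w$ are bounded multiples of admissible functions.

For $j\ge1$ let $N_j=\lfloor Ne^{-2^j}\rfloor$, and let $j_*$ be the first $j$ with $N_j=0$. For $1\le j<j_*$, divide time into consecutive intervals of length $N_j$. Call a step \emph{$j$-short} if its two times lie in equal or adjacent intervals. By convention, every step is $0$-short and no step is $j_*$-short. Since $2N_{j+1}\le N_j$, every $(j+1)$-short step is $j$-short. Let $\cG_j$ be the restriction of $\cG$ to $j$-short steps.

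\begin{lemma}\label{lem:factor}
For $1\le j\le j_*$ there is a positive measure $\fm_j$ on pairs of admissible functions, of mass at most $e^{C2^j}$, such that
\[
(\cG-\cG_j)(z,z')=\frac1N\int f(z)f'(z')\,\fm_j(\dd f,\dd f').
\]
\end{lemma}

\begin{proof}
If $j=j_*$, then $N<e^{2^j}$. The entries of $\cG$ are bounded by \eqref{eq:exp} and \eqref{eq:w}. Indicators of single sites thus give a representation of mass at most $CN|\Lambda|^2\le CN^7$.

Let $j<j_*$. Divide space into squares $Q_y$ of side $\sqrt N$ centered at $\sqrt Ny$, for $y\in\Z^2$. Fix nonadjacent time intervals $I<I'$ and two squares $Q_y,Q_{y'}$. Let $v$ have length $(T+1)/\sqrt N$ and the direction of $y'-y$, with $v=0$ if $y=y'$. Put $\phi(\xi)=\bbE e^{(v+\mathrm i\xi)\cdot S_1}$. By Fourier inversion,
\[
q_{n'-n}(x'-x)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\phi(\xi)^{n'-n}e^{-(v+\mathrm i\xi)\cdot(x'-x)}\,\dd\xi .
\]
For $1\le n\le TN$, the bounds \eqref{eq:llt} and \eqref{eq:exp} give $|\phi|^n\le C$ and
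\[
\int|\phi|^{2n}\,\dd\xi=(2\pi)^2\sum_xq_n(x)^2e^{2v\cdot x}\le C/n .
\]
It follows that $\int|\phi|^{N_j}\dd\xi\le C/N_j$.

For $z\in I\times Q_y$ and $z'\in I'\times Q_{y'}$, write $n'-n$ as the sum of the three nonnegative integers $\max I-n$, $N_j$ and $n'-\max I-N_j$. The integrand, multiplied by $w(z')/w(z)$, is then $\phi(\xi)^{N_j}$ times a function of $z$ times a function of $z'$. By \eqref{eq:w} and the choice of $v$, the product of the suprema of these two functions is at most
\[
C\exp\big(-|y'-y|-\tfrac{N_j}N|y|\big).
\]
Each of them is supported on at most $N^2$ sites, so it becomes admissible when divided by its supremum. The phase of $\phi^{N_j}$ can be absorbed into either function. Integrating in $\xi$ and summing over $y,y',I,I'$ gives total mass at most $C(N/N_j)^5\le e^{C2^j}$.
\end{proof}

Choose admissible $f_0,f_0'$ with $\Psi/w=Cf_0$ and $\Phi w=Cf_0'$. Let $\fm$ be the sum of $\frac12\delta_{(f_0,f_0')}$ and of the nonzero measures $\fm_j$, each rescaled to have mass $2^{-j-1}$. Then $\fm$ is deterministic and has mass at most one. For a kernel $\cK$, define the finite seminorm
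\[
[\cK]^2=\iint\big|N^{-1}\langle f_1',\cK f_2\rangle\big|^2\,\fm(\dd f_1,\dd f_1')\,\fm(\dd f_2,\dd f_2').
\]
For $0\le j<j_*$, let $\cD_j=\cG_j-\cG_{j+1}$. This kernel is represented by the signed measure $\fm_{j+1}-\fm_j$, where $\fm_0=0$, whose density with respect to $\fm$ is bounded by $e^{C2^j}$. Inserting this representation and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:product}
[\cK\cD_j\cK']\le e^{C2^j}[\cK]\,[\cK'] .
\end{equation}

\subsection{The induction on scales}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
Let $\cV$ be the diagonal matrix with entries $\sigma\omega(z)$, and put
\[
\cT_j=\sum_{l\ge0}\cV(\cG_j\cV)^l,\qquad\cS_j=\cT_j^{\le k},\qquad\cE_j=\cT_j-\cS_j .
\]
Thus $\cT_j$ is a finite sum over the chains all of whose steps are $j$-short. The weights $w$ telescope along a chain, so \eqref{eq:chaos} gives
\begin{equation}\label{eq:top}
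|X-X^{\le k}|=N^{-1}|\langle\Phi w,\cE_0(\Psi/w)\rangle|\le C[\cE_0].
\end{equation}
At the other end, $\cT_{j_*}=\cV$ and $\cE_{j_*}=0$.

Cutting a chain at its first or its last step that is not $(j+1)$-short yields the resolvent identities
\[
\cT_j=\cT_{j+1}+\cT_{j+1}\cD_j\cT_j=\cT_{j+1}+\cT_j\cD_j\cT_{j+1}.
\]
The truncated kernels satisfy the first identity up to the error
\[
\cR_j=\cS_{j+1}+\cS_{j+1}\cD_j\cS_j-\cS_j .
\]
Because the cut is unique, $\cR_j$ is a sum over some of the chains of $\cT_j$ with $k<|A|\le2k$, each counted once.

Put $\cW_j=(1-\cT_{j+1}\cD_j)\cE_j$. The first identity computes $\cW_j$, and the second shows that $1+\cT_j\cD_j$ is the inverse of $1-\cT_{j+1}\cD_j$. We obtain
\begin{equation}\label{eq:recursion}
\cW_j=\cE_{j+1}+\cE_{j+1}\cD_j\cS_j+\cR_j,\qquad\cE_j=\cW_j+(\cS_j+\cE_j)\cD_j\cW_j .
\end{equation}
These identities hold for every environment.

Next, $[\cS_j]^2$ and $[\cR_j]^2$ have degree at most $4k$, so their means can be computed with i.i.d.\ signs. By \eqref{eq:llt}, \eqref{eq:exp} and \eqref{eq:w}, the sum of $\cG(z,z')^2$ over the sites $z'$ lying $n$ time units after $z$ is at most
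\[
\widetilde u(n)=u(n)+C(nN)^{-1/2}.
\]
Let $\widetilde R_j$ be the sum of $e^{-\lambda n/N}\widetilde u(n)$ over $n\le TN$, restricted to $n\le2N_j$ if $j\ge1$. By \eqref{eq:diag}, for a large fixed $\lambda$,
\[
\sigma^{-2}-\widetilde R_j\ge\frac1\pi\max(\log\lambda,2^j)-C\ge\frac{2^j}{2\pi},\qquad0\le j<j_* .
\]
By orthogonality of the $\omega_A$ and admissibility, the chains with $l$ sites contribute at most $e^{\lambda T}\sigma^{2l}\widetilde R_j^{\,l-1}$ to either mean. Since $\sigma^2\sim\pi/\log N$, summing over $l$ gives
\[
\E_\nu[\cS_j]^2\le C,\qquad\E_\nu[\cR_j]^2\le C(\sigma^2\widetilde R_j)^k\le Ce^{-K2^j/4}.
\]
Set $b_j=\exp(K2^j/160)$. By Markov's inequality, outside an event of probability at most $C\sum_jb_j^{-2}\to0$, we have
\[
[\cS_j]\le b_j\quad\text{and}\quad[\cR_j]\le b_j^{-10}\qquad\text{for all }0\le j<j_* .
\]
For large $K$, the factor $e^{C2^j}$ in \eqref{eq:product} is also at most $b_j$.

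When these bounds hold, we show by downward induction that $[\cE_j]\le b_j^{-6}$. This is true for $j=j_*$. If $[\cE_{j+1}]\le b_{j+1}^{-6}=b_j^{-12}$, then \eqref{eq:product} and \eqref{eq:recursion} give
\[
[\cW_j]\le3b_j^{-10},\qquad[\cE_j]\le6b_j^{-8}+3b_j^{-9}[\cE_j].
\]
Since $[\cE_j]$ is finite, we conclude that $[\cE_j]\le12b_j^{-8}\le b_j^{-6}$. The proposition follows from \eqref{eq:top}.
\end{proof}

\section{Approximation of the resolvent}\label{sec:resolvent}

We return to i.i.d.\ signs and to the slabs of Section~\ref{sec:moments}. The result of this section is the following.

\begin{proposition}\label{prop:inverse}
Let $X$ be a fixed real linear combination of observables, and let $\zeta\in\C\setminus\R$. There are polynomials $Y=Y_{m,N}$ and $P=P_{m,N}$ of degree at most $m\ell\log N$, with $Y$ real, such that
\[
\lim_{m\to\infty}\limsup_{N\to\infty}\big(\norm{X-Y}_2+\norm{(Y-\zeta)P-1}_2\big)=0 .
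\]
\end{proposition}

We use the same $T$ for all the observables involved, and fix
\[
r=10^4,\qquad\frac1p+\frac1r=\frac12,\qquad D=\lceil\ell^{1.1}\rceil .
\]
Let $\cN=\sum_i\Delta_i$. Then $\cN\omega_A=d(A)\omega_A$, where $d(A)$ is the number of slabs that meet $A$. The \emph{slab degree} of a polynomial is the largest $d(A)$ that occurs in it. We construct $Y$ and $P$ in separate subsections.

\subsection{Coarse-graining}

The idea of summing over chains with endpoints in prescribed space-time boxes comes from \cite{CSZ23}. In the version below, the coarse-grained variables are orthogonal and the chaos coefficients can only decrease. The moment bounds are then inherited from \eqref{eq:mono}.

\begin{lemma}\label{lem:cg}
There are a real polynomial $Y$ and, for each slab $i$, a finite-dimensional space $V_i$ of polynomials in the signs of that slab, with the following properties. The space $V_i$ contains the constants, and its elements have degree at most $\ell\log N$. If $\Pi_i$ is the orthogonal projection onto $V_i$, acting on the signs of slab $i$ only, then:
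\begin{enumerate}[\rm(a)]
\item $\lim_m\limsup_N\norm{X-Y}_2=0$;
\item $\Pi_iY=Y$ for all $i$, the slab degree of $Y$ is at most $D$, and $\sum_i\norm{\Delta_iY}_2^2\le C\ell$;
\item $\norm Y_{2r}\le C$ and $\sum_{I\ne\emptyset}\ell^{\,0.46r|I|}\norm{\Delta_IY}_r^r\le Cm^{-1/4}$;
\item $\norm{\Pi_i}_{p\to p}\le\ell^{\,0.004}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.} Let $J=\lfloor L/\ell\rfloor$. Split the time range of each slab into intervals with lengths in $[J/2,J]$, and split $\Z^2$ into squares of side $\lfloor\sqrt J\rfloor$. A \emph{cell} is the set of even sites in the product of such an interval and such a square. Every cell $a$ has $|a|\ge cJ^2$.

Call a chain inside one slab \emph{regular} if it has at most $\ell\log N$ sites, all within spatial distance $\ell\sqrt L$ of the first. For cells $a,b$ of the same slab, let
\[
\Theta_{ab}=\sum_{\substack{A\text{ regular}\\ \text{first site in }a,\ \text{last site in }b}}\sigma^{|A|}q(A)\,\omega_A .
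\]
These variables are centered and mutually orthogonal. For each $a$, at most $C\ell^4$ of them are nonzero. Call $(a,b)$ \emph{heavy} if $\norm{\Theta_{ab}}_2\ge L\ell^{-5}$, and \emph{light} otherwise.

These definitions do not involve $X$. We construct $Y$ for a single observable and take linear combinations in general; the bounds in (a)--(c) are preserved by the triangle inequality.

The slabs cut a chain $A$ into $d(A)$ \emph{pieces}. Call the steps between pieces \emph{links}. Define $\underline c(A)\le c(A)$ by replacing $\Phi(z_1)$, $\Psi(z_l)$ and the factor $q(z'-z)$ of each link by their minima over the corresponding cells. Write $\underline q(b,a)$ for the minimum associated with a link from cell $b$ to cell $a$. Put
\[
Y=\E X+\sum{}'\,\underline c(A)\,\omega_A ,
\]
where the sum is over chains with $d(A)\le D$ whose pieces are all regular and have heavy pairs of end cells. Then $Y$ is a linear combination of products of heavy $\Theta_{ab}$ from distinct slabs. Let $V_i$ be spanned by $1$ and the finitely many $\Theta_{ab}$ of slab $i$ that occur. The first two assertions of (b) are now clear, and (c) follows from \eqref{eq:mono} and Lemma~\ref{lem:moments}.

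\smallskip
\emph{Step 2: the error.} Consider the sum of $c(A)^2$ over all chains with one distinguished link, in which the factor $q_n(x)^2$ of that link is replaced by some $v(n,x)\ge0$. This sum is at most
\begin{equation}\label{eq:link}
C\sum_{n\le TN}\min(1,n/L)\sum_xv(n,x).
\end{equation}
To see this, bound $\Psi$ by a constant. The parts before and after the link have bounded total weight, by \eqref{eq:renewal}. For each starting time $n_1$, we have $N^{-2}\sum_x\Phi(n_1,x)^2\le C/N$. Once all time differences are fixed, at most $\min(TN,mn)$ starting times make the distinguished step cross a slab boundary. This proves \eqref{eq:link}.

Taking $v=q^2$ gives
\begin{equation}\label{eq:slabs}
\sum_Ad(A)c(A)^2\le C\ell ,
\end{equation}
and this remains true with $\Psi$ replaced by a constant. In particular, (b) holds.

We next compare $c$ and $\underline c$. We have $(c-\underline c)^2\le c^2-\underline c^2$, and we estimate the right side by changing one factor at a time. For a link with increment $(n,x)$, the bounds \eqref{eq:llt} give
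\[
0\le q_n(x)-\underline q\le C\sqrt J\,n^{-3/2}.
\]
Here the first bound in \eqref{eq:llt} is used for $n\ge4J$, and the second for $n<4J$. By \eqref{eq:link} with $v=C\sqrt Jn^{-3/2}q_n(x)$, the links contribute at most $C\sqrt{J/L}\le C\ell^{-1/2}$.

Since $\varphi$ is Lipschitz, $\Phi$ oscillates by at most $C\sqrt{J/N}$ on each cell, except in the one layer of cells containing the time $n_-$. By \eqref{eq:Phi} and \eqref{eq:renewal}, changing $\Phi$ contributes at most $C\sqrt{J/N}$. The same holds for $\Psi$, by summing from the other end of the chain. Hence $\sum_A(c(A)-\underline c(A))^2\le C\ell^{-1/2}$.

It remains to bound the sum of $\underline c(A)^2$ over the omitted chains. Those with $d(A)>D$ contribute at most $C\ell/D$, by \eqref{eq:slabs}. Those with $|A|>\ell\log N$ contribute at most $Ce^{-\ell}$.

For the spatial restriction, bound $\Psi$ by a constant and condition on the times of the chain. The spatial increments are then independent and centered, with laws $q_n(\cdot)^2/u(n)$ and variances at most $Cn$. By Kolmogorov's inequality, a given piece travels farther than $\ell\sqrt L$ with probability at most $C\ell^{-2}$. By \eqref{eq:slabs}, these chains contribute at most $C/\ell$.

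Finally, consider a regular piece with a light pair $(a,b)$. Let $B(a)$ be the sum of the factors of $\underline c^2$ that precede this piece, over all possible beginnings of the chain, including the factor $N^{-2}$ and the incoming link. Let $B'(b)$ be the corresponding sum over all endings. Cells in different slabs contain sites at time distance at least $cJ$, so $\underline q\le C/J$. Therefore, for any cell $b'$,
\[
\sum_{a'}|a'|\,\underline q(b',a')^2\le C\sum_{n\le TN}\min(1/n,1/J)\le C\ell .
\]
With \eqref{eq:renewal}, this gives $\sum_a|a|B(a)\le C\ell$ and $B'(b)\le C\ell$. The chains with such a piece contribute at most
\[
\sum_{(a,b)\text{ light}}B(a)\norm{\Theta_{ab}}_2^2B'(b)\le\frac{C\ell}{J^2}\cdot\ell^4\cdot L^2\ell^{-10}\cdot\ell\le C\ell^{-2}.
\]
This proves (a).

\smallskip
\emph{Step 3: the projections.} By translation in time, consider the first slab. Let $x_a$ be a spatial point of the cell $a$. By Chebyshev's inequality for the walk, the chaos coefficients of $\Theta_{ab}$ are at most twice those of $\sum_{|x-x_a|\le4\sqrt L}Z_L(x)$. Thus \eqref{eq:mono} and Lemma~\ref{lem:moments}(a) give $\norm{\Theta_{ab}}_4\le CL$. For a heavy pair, this is at most $C\ell^5\norm{\Theta_{ab}}_2$.

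Each $\Theta_{ab}$ shares signs with at most $C\ell^8$ others. We can therefore divide the heavy variables into at most $C\ell^8$ classes, each consisting of independent centered variables. Within a class, expanding the fourth power gives
\[
\Big\Vert\sum t_{ab}\Theta_{ab}\Big\Vert_4^2\le C\sum|t_{ab}|^2\norm{\Theta_{ab}}_4^2\le C\ell^{10}\sum|t_{ab}|^2\norm{\Theta_{ab}}_2^2 .
\]
Sum over the classes, using the Cauchy--Schwarz inequality and orthogonality. We obtain $\norm f_4\le C\ell^9\norm f_2$ for $f\in V_i$. Hence $\norm{\Pi_i}_{4\to4}\le\ell^{10}$, and by Fubini's theorem this also holds on functions of all the slabs. Since $\norm{\Pi_i}_{2\to2}=1$, Riesz--Thorin interpolation gives $\norm{\Pi_i}_{p\to p}\le\ell^{40/r}$, which is (d).
\end{proof}

\subsection{Reduction of the slab degree}

Let $F=(Y-\zeta)^{-1}$, so that $\norm F_\infty\le C$. Before projecting $F$ onto the spaces $V_i$, we reduce its slab degree. Since $Y$ is not uniformly bounded, this must be done with control in $L^p$ for $p>2$.

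We use Stein's theorem \cite[Chapter III]{Ste70}: for $2\le p<\infty$, a symmetric Markov semigroup extends to complex times with $|\arg t|<\pi/p$ as a semigroup of contractions on $L^p$. It applies to $e^{-t\cN}=\prod_i(\mathsf E_i+e^{-t}\Delta_i)$. The use of complex times and of polynomial extrapolation in problems of this kind is familiar from \cite{MN14,EI20}.

\begin{lemma}\label{lem:smooth}
There is a function $G$ of slab degree at most $D$ such that $\norm G_p\le C$, $\norm{G-F}_2\le C\ell^{-0.025}$, and, for every $s\ge1$,
\begin{equation}\label{eq:Ginf}
\Big(\sum_{|I|=s}\norm{\Delta_IG}_p^p\Big)^{1/p}\le e^{C\ell^{0.9}}\big(2\ell^{0.2}\big)^s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A=\ell^{-1.05}\cN$ and $G_0=\exp(-\mathcal A^{50})F$. By continuity, Stein's bound holds on the rays $\arg t=\pm\pi/p=\pm(\pi/2-\pi/r)$. Taking Laplace transforms along these rays gives $\norm{(\lambda-\mathcal A)^{-1}}_{p\to p}\le C/|\lambda|$ on the boundary $\Gamma$ of the sector $|\arg\lambda|<\pi/200$. In this sector,
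\[
\Big|e^{-\lambda^{50}}-\frac1{1+\lambda}\Big|\le C\min(|\lambda|,|\lambda|^{-1}).
\]
Cauchy's formula, applied to each eigenvalue, gives
\[
\exp(-\mathcal A^{50})=(1+\mathcal A)^{-1}+\frac1{2\pi\mathrm i}\int_\Gamma\Big(e^{-\lambda^{50}}-\frac1{1+\lambda}\Big)(\lambda-\mathcal A)^{-1}\dd\lambda .
\]
Hence $\norm{G_0}_p\le C$.

The function $y\mapsto(y-\zeta)^{-1}$ is Lipschitz on $\R$. Comparing conditional variances gives $\norm{\Delta_iF}_2\le C\norm{\Delta_iY}_2$. Since $(1-e^{-x^{50}})^2\le x$ for $x\ge0$, Lemma~\ref{lem:cg}(b) yields
\[
\norm{G_0-F}_2^2\le\ell^{-1.05}\sum_i\norm{\Delta_iF}_2^2\le C\ell^{-0.05}.
\]

Let $G$ be the part of $G_0$ with $d(A)\le D$. The part of $F$ with $d(A)=d$ equals $\sum_{|I|=d}\Delta_I\prod_{i\notin I}\mathsf E_iF$, so its supremum is at most $C(2m)^d$. For $d>D$ we have $(d\ell^{-1.05})^{50}\ge d\ell^{1.4}$. Therefore
\[
\norm{G-G_0}_\infty\le C\sum_{d>D}(2m)^de^{-d\ell^{1.4}}\le Ce^{-\ell},
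\]
which proves the first two bounds.

Put $\rho=1-\ell^{-0.4}$, and consider the map $f\mapsto(\Delta_I\rho^\cN f)_{|I|=s}$. Its norm from $L^\infty$ to $\ell^\infty(L^\infty)$ is at most $2^s$. Its norm from $L^2$ to $\ell^2(L^2)$ is at most $\ell^{0.2s}$, because $\binom ds\rho^{2d}\le(1-\rho)^{-s}$. By interpolation, the left side of \eqref{eq:Ginf} is at most $(2\ell^{0.2})^s\norm{\rho^{-\cN}G}_p$.

The map $x\mapsto x^\cN G$ is an $L^p$-valued polynomial of degree at most $D$, bounded by $\norm G_p$ on $[0,1]$. Bernstein's growth inequality, applied after a linear functional, gives for $\delta>0$
\[
\norm{(1+\delta)^\cN G}_p\le\big(\sqrt\delta+\sqrt{1+\delta}\big)^{2D}\norm G_p\le e^{2D\sqrt\delta}\norm G_p .
\]
Taking $\delta=\rho^{-1}-1\le2\ell^{-0.4}$ proves \eqref{eq:Ginf}.
\end{proof}

\subsection{The commutator expansion}

Let $\Pi_I=\prod_{i\in I}\Pi_i$ and $\Pi=\Pi_{\{1,\dots,m\}}$. We take
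\[
P=\Pi G,
\]
which has degree at most $m\ell\log N$. We have no useful bound for $\Pi$ on $L^p$. Instead, we commute $\Pi$ with multiplication by $Y$. Each use of the $L^p$ bound for $\Pi_i$ will then be accompanied by a difference $\Delta_i$ acting on $Y$. Higher-order influences play a comparable role in global hypercontractivity \cite{KLLM24}.

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
In view of Lemma~\ref{lem:cg}(a), we only need to estimate
\begin{equation}\label{eq:split}
(Y-\zeta)P-1=\Pi\big[(Y-\zeta)(G-F)\big]+(Y\Pi-\Pi Y)G .
\end{equation}
By H\"older's inequality and Lemmas~\ref{lem:cg}(c) and~\ref{lem:smooth}, the squared $L^2$ norm of the first term is at most
\[
\norm{G-F}_2\,\norm{Y-\zeta}_{2r}^2\,\norm{G-F}_p\le C\ell^{-0.025}.
\]

For an operator $\mathcal B$, put $\ad_i\mathcal B=\mathcal B\Pi_i-\Pi_i\mathcal B$, and let $\ad_I=\prod_{i\in I}\ad_i$. The projections $\Pi_i$ commute. Using $\mathcal B\Pi_i=\Pi_i\mathcal B+\ad_i\mathcal B$ for each $i$, we find
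\[
(Y\Pi-\Pi Y)G=\sum_{I\ne\emptyset}H_I,\qquad H_I=\Pi_{I^c}(\ad_IY)G .
\]

Multiplication by $\mathsf E_iY$ commutes with $\Pi_i$, so $\ad_IY=\ad_I(\Delta_IY)$. If $f$ does not depend on slab $i$, then $\Pi_if=f$, and $\Pi_i(Yf)=Yf$ by Lemma~\ref{lem:cg}(b). Thus $(\ad_iY)\mathsf E_i=0$. Since $Y$ is real, taking adjoints gives $\mathsf E_i(\ad_iY)=0$. Every $\mathsf E_i$ commutes with every $\Pi_j$, and consequently
\begin{equation}\label{eq:ad}
\ad_IY=\Delta_I\circ\ad_I(\Delta_IY)\circ\Delta_I .
\end{equation}

Let $|I|=s$. The middle operator in \eqref{eq:ad} is a sum of $2^s$ terms $\pm\Pi_{I'}(\Delta_IY)\Pi_{I\setminus I'}$ with $I'\subset I$. We bound the projection on the left in $L^2$ and the one on the right in $L^p$. By Lemma~\ref{lem:cg}(d),
\[
\norm{H_I}_2\le\big(2\ell^{0.004}\big)^s\norm{\Delta_IY}_r\norm{\Delta_IG}_p .
\]
Since $2/r+2/p=1$, H\"older's inequality in $I$, Lemma~\ref{lem:cg}(c) and \eqref{eq:Ginf} give
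\begin{equation}\label{eq:HI}
\Big(\sum_{|I|=s}\norm{H_I}_2^2\Big)^{1/2}\le m^{-1/(4r)}e^{C\ell^{0.9}}\big(4\ell^{-1/4}\big)^s .
\end{equation}

The projections do not increase slab degree, so $H_I$ has slab degree at most $2D$. Also $H_I=\Delta_IH_I$ by \eqref{eq:ad}. A given $\omega_A$ therefore occurs in at most $\binom{2D}s$ of the functions $H_I$ with $|I|=s$. Applying the Cauchy--Schwarz inequality to each coefficient gives
\[
\Big\Vert\sum_{|I|=s}H_I\Big\Vert_2^2\le\binom{2D}s\sum_{|I|=s}\norm{H_I}_2^2 .
\]
Combining this with \eqref{eq:HI} and summing over $s$, we obtain
\[
\norm{(Y\Pi-\Pi Y)G}_2\le m^{-1/(4r)}e^{C\ell^{0.9}}\big(1+4\ell^{-1/4}\big)^{2D}\le\exp\Big(-\frac\ell{4r}+C\ell^{0.9}\Big).
\]
Thus both terms in \eqref{eq:split} tend to zero as $m\to\infty$.
\end{proof}

\section{Convergence to the SHF}\label{sec:convergence}

We now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
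Let $\nu$ be the law of the environment and $k=\lfloor k_N/4\rfloor$. Let $X$ be a real linear combination of observables. Fix $\zeta\in\C\setminus\R$, and put $f(x)=(x-\zeta)^{-1}$. This function is bounded and Lipschitz on $\R$. By Proposition~\ref{prop:trunc},
\[
\E_\nu f(X)-\E_\nu f(X^{\le k})\to0 .
\]

Fix a large $m$, and take $Y$ and $P$ from Proposition~\ref{prop:inverse}. Their degrees are at most $k$ for large $N$. Hence
\[
\E_\nu|X^{\le k}-Y|^2=\norm{X^{\le k}-Y}_2^2\le\norm{X-Y}_2^2 .
\]
For every environment,
\[
|f(Y)-P|\le|\operatorname{Im}\zeta|^{-1}\,|(Y-\zeta)P-1| .
\]
The polynomials $P$ and $|(Y-\zeta)P-1|^2$ have degree at most $4k$, so each has the same mean under $\nu$ as under i.i.d.\ signs. It follows that
\[
|\E_\nu f(Y)-\E f(Y)|\le2|\operatorname{Im}\zeta|^{-1}\norm{(Y-\zeta)P-1}_2 .
\]
Together, these estimates give
\[
\limsup_N|\E_\nu f(X)-\E f(X)|\le C\limsup_N\big(\norm{X-Y}_2+\norm{(Y-\zeta)P-1}_2\big).
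\]
The right side tends to zero as $m\to\infty$.

By Theorem~\ref{thm:csz}, the Stieltjes transform of the law of $X$ under $\nu$ therefore converges to that of the corresponding functional of $\mathscr Z^\vartheta$. This implies convergence in law. The Cram\'er--Wold theorem gives joint convergence for any finite family of observables.

In particular, the masses of compact sets are tight, so the random measures are tight in the vague topology. The products $\varphi\otimes\psi$ determine a locally finite measure, so they identify every subsequential limit. For $s=t$ the measures do not depend on the environment. This completes the proof.
\end{proof}

For the corollary, we use that shifts of the Legendre symbol are almost independent \cite{AGHP92}. We pass to exact $k$-wise independence by the argument of \cite{AGM03}.

\begin{proof}[Proof of Corollary~\ref{cor:legendre}]
A finite family of observables depends on a set $\Lambda$ of at most $CN^3$ sites, with $n,|x|\le CN$. For large $N$, the numbers $n+N^2x_1+N^4x_2$ are distinct modulo $\fp$ on $\Lambda$.

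Weil's bound \cite[Chapter 11]{IK04} states that the Legendre symbol of a squarefree polynomial of degree $l\ge1$ sums over $\mathbb F_\fp$ to at most $(l-1)\sqrt\fp$ in absolute value. Our convention at zero changes at most $l$ terms of such a sum. Thus the law $\nu$ of the environment satisfies
\[
|\E_\nu\omega_A|\le2|A|\fp^{-1/2},\qquad\emptyset\ne A\subset\Lambda .
\]
Choose $k$ with $k/\log N\to\infty$ and $k\log N=o(\log\fp)$. Then
\[
\eta=\sum_{1\le|A|\le k}|\E_\nu\omega_A|\le2k(CN^3)^k\fp^{-1/2}\to0 .
\]
Let $\mu_A$ have density $1-\operatorname{sign}(\E_\nu\omega_A)\,\omega_A$ with respect to i.i.d.\ signs on $\Lambda$. The law
\[
\frac1{1+\eta}\Big(\nu+\sum_{1\le|A|\le k}|\E_\nu\omega_A|\,\mu_A\Big)
\]
on $\{-1,1\}^\Lambda$ is $k$-wise independent and lies within total variation distance $\eta$ of $\nu$. Extend it by independent signs outside $\Lambda$, and apply Theorem~\ref{thm:main}(i).
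\end{proof}

\section{Failure below the threshold}\label{sec:lower}

In this final section we prove Theorem~\ref{thm:main}(ii). We bias the signs in small boxes in a way that no $k$ of them can detect, but which increases the partition function by a constant factor on average.

Throughout the section,
\[
k=\lfloor\tfrac1{2000}\log N\rfloor,\qquad L=\lfloor N^{1/100}\rfloor,\qquad B=\{1,\dots,L\}\times\{-L,\dots,L\}^2 .
\]
Sites of both parities are included. Define
\[
U=\sum_{\text{chains }A\subset B}\sigma^{|A|}q(A)\omega_A=\sum_{x\in\Z^2}\bbE\Big[\prod_{n:\,(n,x+S_n)\in B}\big(1+\sigma\omega(n,x+S_n)\big)-1\Big].
\]

\begin{lemma}\label{lem:g}
There is a function $g:\{-1,1\}^B\to[-1,1]$ with $g^{\le k}=0$ and $\E[gU]\ge L^{-7}$.
\end{lemma}

\begin{proof}
Color $B$ with $k+1$ colors. Let $W$ be the part of $U$ formed by the chains that have an odd number of sites of every color, and put $g=\operatorname{sign}W$, with $\operatorname{sign}0=0$. Flipping all the signs of one color changes $g$ into $-g$. Hence every $\omega_A$ occurring in $g$ also has an odd number of sites of every color. It follows that $g^{\le k}=0$ and $\E[gU]=\norm W_1$.

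Consider the chains of $k+1$ sites that start at $(1,0)$ and whose steps last at most $L/(k+1)$. Those of nonzero weight lie in $B$, and their total weight is
\[
\sigma^2\big(\sigma^2R_{\lfloor L/(k+1)\rfloor}\big)^k\ge\sigma^2\,200^{-k}.
\]
In a uniformly random coloring, such a chain receives all $k+1$ colors with probability at least $e^{-k-1}$. Some coloring therefore satisfies $\norm W_2^2\ge e^{-1}\sigma^2(200e)^{-k}\ge L^{-1/2}$.

On the other hand, \eqref{eq:mono} and Lemma~\ref{lem:moments}(a) give
\[
\norm W_4\le\sum_{|x|\le4L}\norm{Z_L(x)}_4\le CL^3 .
\]
By H\"older's inequality, $\norm W_1\ge\norm W_2^3/\norm W_4^2\ge L^{-7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put
\[
\varepsilon=\frac{\E[gU]}{(2L+1)^2},\qquad\delta=\frac L{N\varepsilon}\le\frac{L^{11}}N,\qquad n_*=\Big\lfloor\frac{[N]-1}L\Big\rfloor .
\]
Then $n_*\delta\varepsilon\to1$ and $n_*\delta^2\le N^{-1/2}$.

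For each $i\le n_*$, tile the layer $((i-1)L,iL]\times\Z^2$ by translates of $B$. Choose the spatial offsets of the tilings independently and uniformly. Given the offsets, let the signs in different tiles be independent, with density $1+\delta g$ in each tile. Use independent uniform signs at all later times. Since $g^{\le k}=0$, the resulting law $\nu$ is $k$-wise independent.

Let $X$ be an observable with $(s,t)=(0,1)$ and $\varphi,\psi\ne0$. By Theorem~\ref{thm:csz} and Lemma~\ref{lem:moments}(a), the corresponding functional of the SHF has mean $\lim\E X>0$. We will show that
\begin{equation}\label{eq:goal}
\liminf_N\E_\nu X\ge e\lim_N\E X,\qquad\limsup_N\E_\nu X^2<\infty .
\end{equation}
By uniform integrability, every subsequential limit of $X$ under $\nu$ then has the wrong mean, which proves the theorem.

For a path $S$ and a tile $B'$, let
\[
\gamma_{B'}(S)=\E\Big[g_{B'}\prod_{n:\,(n,S_n)\in B'}\big(1+\sigma\omega(n,S_n)\big)\Big],
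\]
where $g_{B'}$ is the translate of $g$. The product is a probability density, so $|\gamma_{B'}|\le1$. Also $\gamma_{B'}(S)=0$ if $S$ misses $B'$, and $S$ meets at most four tiles in each layer.

Let $\gamma_i(S)$ be the sum of $\gamma_{B'}(S)$ over the tiles of layer $i$, averaged over the offset. It depends only on the increments of $S$ in that layer. Under the law of the walk, the $\gamma_i$ are therefore i.i.d.\ and bounded by $4$. By the second formula for $U$, their mean is $\varepsilon$. The $\nu$-mean of the weight of the path $S$ is
\[
\prod_{i\le n_*}\big(1+\delta\gamma_i(S)+O(\delta^2)\big),
\]
which converges to $e$ in probability, by Chebyshev's inequality. This gives the first part of \eqref{eq:goal}.

For two paths $S,S'$, let $\mathcal L$ count the times $1\le n\le N$ with $S_n=S_n'$, and let $\mathcal L'$ count those with $|S_n-S_n'|\le10L$. With i.i.d.\ signs, the product of their weights has mean at most $(1+\sigma^2)^{\mathcal L}$.

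Passing to $\nu$ multiplies the contribution of each layer by $1+O(\delta)$. If $|S_{iL}-S'_{iL}|>10L$, then no tile of layer $i$ can meet both paths, and the multiplier is $1+\delta\gamma_i(S)+\delta\gamma_i(S')+O(\delta^2)$. Therefore
\[
\E_\nu X^2\le C\,\bbE_\varphi\Big[(1+\sigma^2)^{\mathcal L}\;e^{\delta\sum_i\gamma_i(S)}\;e^{\delta\sum_i\gamma_i(S')}\;e^{C\delta\mathcal L'}\Big],
\]
where under $\bbE_\varphi$ the walks are independent and start with laws proportional to $\varphi_N$.

Apply H\"older's inequality with exponent $1+1/\log N$ for the first factor, and exponent $b=3(1+\log N)$ for each of the other three. We have $(1+\sigma^2)^{1+1/\log N}=1+\widetilde\sigma^2$, where $\widetilde\sigma$ satisfies \eqref{eq:window} with parameter $\vartheta+1$. The norm of the first factor is thus bounded, by Lemma~\ref{lem:moments}(a) with $r=2$ and \eqref{eq:start}.

By Hoeffding's lemma, the norms of the second and third factors are at most
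\[
\exp\big(n_*\delta\varepsilon+Cbn_*\delta^2\big)\le C .
\]
Finally, from any starting points, the mean of $\mathcal L'$ is at most $CL^2\log N$, by \eqref{eq:llt}. Expanding the exponential over the times counted by $\mathcal L'$ and using the Markov property gives
\[
\bbE_\varphi\,e^{Cb\delta\mathcal L'}\le\sum_{l\ge0}\big[(e^{Cb\delta}-1)\,CL^2\log N\big]^l\le2 .
\]
This proves the second part of \eqref{eq:goal}.
\end{proof}

\end{document}
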